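\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Opw}{\operatorname{Op}^w}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\tX}{\tilde{\mathsf{X}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Trace Invariants via Coherent States]{Trace Invariants of the
Perturbed Harmonic Oscillator via Coherent States}
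\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the isotropic harmonic oscillator on $\R^d$ plus a classical
isotropic pseudodifferential operator of order $1$. We give a short proof of
the Doll--Zelditch expansion of $\Tr e^{-itH}$ at the times $t=2\pi k$. The
proof needs no averaging normal form, no parametrix and no Toeplitz calculus.
After a translation in phase space and removal of an explicit phase, an
evolved coherent state depends smoothly on its center up to infinity. Two
changes of variables then reduce the trace to a single oscillatory integral
over $\CP^{d-1}$. The calculation also supplies a factor of modulus one that is
missing from the leading coefficient as originally stated, and an example
shows that this factor is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Doll, Gannot and Wunsch \cite{DGW} studied the operators
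\[
  H=H_0+\Opw(p),\qquad H_0=\tfrac12(-\Delta+|x|^2),
\]
on $\R^d$, where $p\sim p_1+p_0+\cdots$ is a real classical isotropic symbol
of order $1$. The distribution $w(t)=\Tr U(t)$, $U(t)=e^{-itH}$, is smooth
outside $2\pi\Z$, and they showed that the perturbation can weaken its
singularities at nonzero times. Doll and Zelditch \cite{DZ} then expanded
these singularities under a Morse hypothesis. They first conjugate $H$, by the
averaging method of Weinstein \cite{We} and Guillemin \cite{Gu}, to an
operator that commutes with $H_0$ up to a remainder. One of their proofs
continues with a parametrix for the propagator, and the other with the Toeplitz
asymptotics of Zelditch and Zhou \cite{ZZ}. In this note we derive the
expansion from an elementary energy estimate, Fourier inversion, and one
application of stationary phase.

We begin with notation. For $z=(x,\xi)$ put $p_2(z)=|z|^2/2$,
$Jz=(\xi,-x)$ and $\{f,g\}=J\nabla f\cdot\nabla g$. The Hamilton flow of $p_2$
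is $R_t=\cos t+J\sin t$, and averages over its orbits are denoted by
\[
  \X f=\frac1{2\pi}\int_0^{2\pi}f\circ R_t\,dt .
\]
The orbits in $\Sigma=\{p_2=1\}$ form the space $\CP^{d-1}$, and $\X f|_\Sigma$
descends to a function $\tX f$ on it. We give $\Sigma$ the metric and the
measure $d\theta$ of the unit sphere, via $\theta\mapsto\theta/\sqrt2$, and
$\CP^{d-1}$ the quotient metric. This is the normalization in the stationary
phase calculation of \cite{DZ}. The symbols $\nabla$ and $|\cdot|$ always
refer to the Euclidean structure of $\R^{2d}$. We need two functions on
$\Sigma$ that are quadratic in $p_1$:
\begin{equation}\label{eq:kappa}
  \beta=\frac1{4\pi}\int_0^{2\pi}\!\!\int_0^t
  \{p_1\circ R_s,\,p_1\circ R_t\}\,ds\,dt,
  \qquad \kappa=\beta-\tfrac12\,p_1\,\X p_1 .
\end{equation}
For $k\in\Z$ and $\chi\in C_c^\infty((-2\pi,2\pi))$, the singularity of $w$ at
$2\pi k$ is measured by
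\[
  I_k(\lambda)=\frac1{2\pi}\int e^{it\lambda}\chi(t-2\pi k)\,w(t)\,dt .
\]

\subsection{Statement of Results}
If $\tX p_1$ is a Morse function, we write $z_1,\dots,z_n$ for its critical
points, $d_j$ for the absolute value of the determinant of its Hessian at
$z_j$, and $\sigma_j$ for the signature. We also set $\kappa_j=\tX\kappa(z_j)$.
In fact $\kappa$ is constant on the orbit $z_j$, as we shall see.

\begin{theorem}\label{thm:main}
Suppose that $\tX p_1$ is a Morse function on $\CP^{d-1}$, $k\geq1$ and
$\chi(0)=1$. Then, as $\lambda\to+\infty$,
\[
  I_k(\lambda)\sim\lambda^{(d-1)/2}e^{2\pi ik\lambda}
  \sum_{j=1}^n e^{-2\pi ik\lambda^{1/2}\tX p_1(z_j)}
  \sum_{l=0}^\infty\lambda^{-l/2}\gamma_{k,j,l},
\]
where
\begin{equation}\label{eq:gamma}
  \gamma_{k,j,0}=(\pi k)^{-(d-1)}d_j^{-1/2}\,e^{\pi i(-\sigma_j/4+dk)}\,
  e^{-2\pi ik\tX p_0(z_j)}\,e^{-2\pi ik\kappa_j}.
\end{equation}
\end{theorem}

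This is \cite[Theorem 1.1]{DZ} with one correction: the last factor of
\eqref{eq:gamma} is absent there.\footnote{All statements about \cite{DZ} refer
to the arXiv version. We have not seen the journal version.} Without that
factor the formula is false in every dimension, since it assigns different
asymptotics to unitarily equivalent operators. We show this in
Section~\ref{sec:compare}, independently of our proof. The hypotheses, the
form of the complete expansion and all other factors of $\gamma_{k,j,0}$ are
those of \cite{DZ}.

Theorem~\ref{thm:main} follows by stationary phase from the next formula,
which requires no hypothesis on $\X p_1$. By Euler's identity, the component
of $\nabla\X p_1(\theta)$ tangent to $\Sigma$ is
\[
  G(\theta)=\nabla\X p_1(\theta)-\tfrac12\X p_1(\theta)\,\theta .
\]

\begin{theorem}\label{thm:integral}
For all $k\in\Z$ and $\chi\in C_c^\infty((-2\pi,2\pi))$ there is
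$b\in C^\infty(\Sigma\times[0,1])$ such that, as $\lambda\to+\infty$,
\begin{equation}\label{eq:integral}
  I_k(\lambda)=\frac{\lambda^{d-1}e^{2\pi ik\lambda}}{2\pi^d}
  \int_\Sigma e^{-2\pi ik\lambda^{1/2}\X p_1(\theta)}\,
  b(\theta,\lambda^{-1/2})\,d\theta+O(\lambda^{-\infty}),
\end{equation}
and
\begin{equation}\label{eq:b0}
  b(\cdot,0)=\chi(0)(-1)^{dk}\,e^{-2\pi ik(\X p_0+\kappa)}\,
  e^{-\pi^2k^2|G|^2}.
\end{equation}
\end{theorem}

\subsection{Related Work}
Computing a trace formula with coherent states is the method of Combescure,
Ralston and Robert \cite{CRR}, who attribute the suggestion to Wilkinson.
Conjugating the dynamics by phase space translations goes back at least to
Hepp \cite{Hepp}. The reduced propagator $e^{itH_0}U(t)$ and the phase $\phi$
of Section~\ref{sec:reduced} come from \cite{DGW}, where a commutator estimate
like the one in our appendix is used to propagate wavefront sets. The time
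scale $\lambda^{-1/2}$ and the Gaussian factor in \eqref{eq:b0} have Toeplitz
counterparts in \cite{ZZ}. None of the asymptotic results of these papers is
used here.

The simplification comes from two observations. First, the translated
Schr\"odinger equation depends \emph{regularly} on the reciprocal $\ep$ of the
radius of the center, up to $\ep=0$. Smooth dependence on parameters therefore
replaces the normal form, the hierarchy of transport equations and the
composition formulas. Second, after rescaling time by $\ep$ the amplitude is a
Schwartz function, so the integrations in time and radius amount to a Fourier
transform and a substitution.

\section{Isotropic Calculus and Coherent States}\label{sec:prelim}

We list the standard facts that we use. The hypothesis on $p$ means that $p$
is smooth, that $p_{1-j}$ is homogeneous of degree $1-j$, and that
$\pa^\alpha(p-\sum_{j<N}p_{1-j})=O(|z|^{1-N-|\alpha|})$ for $|z|\geq1$ and all
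$N,\alpha$. It follows that
\begin{equation}\label{eq:F}
  F(z,\ep)=\ep\,p(z/\ep)
  \quad\text{extends smoothly to }(\R^{2d}\setminus0)\times[0,\infty),
\end{equation}
with $F(z,0)=p_1(z)$ and $\pa_\ep F(z,0)=p_0(z)$. Indeed, the derivatives
$\pa_z^\alpha\pa_\ep^m$ of $F-\sum_{j<N}\ep^jp_{1-j}$ are $O(\ep^{N-m})$,
locally uniformly in $z\neq0$.

By ellipticity \cite[Chapter IV]{Sh}, $H$ is self-adjoint and bounded below,
with discrete spectrum and $O(\lambda^d)$ eigenvalues below $\lambda$. The
intersection of the domains of its powers is the Schwartz space
$\Sw=\Sw(\R^d)$, whose topology is defined by the norms $\|f\|+\|H^Nf\|$. In
particular $U(t)$ and $U_0(t)=e^{-itH_0}$ act smoothly on $\Sw$.

Let $S(m)$ be the Fr\'echet space of functions on $\R^{2d}$ with
$|\pa^\alpha q(\zeta)|\leq C_\alpha\ang{\zeta}^m$ for all $\alpha$. The Weyl
quantization $(q,f)\mapsto\Opw(q)f$ is continuous from $S(m)\times\Sw$ to
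$\Sw$, and real symbols give symmetric operators. Bounded subsets of $S(0)$
give uniformly bounded operators on $L^2$, by the Calder\'on--Vaillancourt
theorem. See \cite[Chapter 4]{Zw}.

The phase space translations and the coherent states are
\[
  W(x_0,\xi_0)=e^{i(\xi_0\cdot x-x_0\cdot D)},\qquad
  \varphi_0=\pi^{-d/4}e^{-|x|^2/2},\qquad \varphi_z=W(z)\varphi_0 .
\]
Thus $W(z)=\exp(i\Opw(Jz\cdot\zeta))$, where $\zeta$ is the variable of the
symbol. These unitary operators act smoothly on $\Sw$. With inner products
linear in the first entry, we have the exact identities
\cite[Chapters 1, 2 and 4]{Fo}
\begin{gather}
  W(z)W(z')=e^{\frac i2Jz\cdot z'}W(z+z'),\qquad
  \ang{\varphi_z,\varphi_{z'}}=e^{\frac i2Jz\cdot z'-\frac14|z-z'|^2},
  \label{eq:weyl}\\
  W(-z)\Opw(q)W(z)=\Opw(q(z+\cdot)),\label{eq:transl}\\
  U_0(-t)\Opw(q)U_0(t)=\Opw(q\circ R_t),\qquad
  U_0(t)\varphi_z=e^{-itd/2}\varphi_{R_tz}.\label{eq:egorov}
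\end{gather}
Finally, the map taking $f$ to the function
$z\mapsto(2\pi)^{-d/2}\ang{f,\varphi_z}$ is an isometry from $L^2(\R^d)$ into
$L^2(\R^{2d})$, and is continuous from $\Sw$ to $\Sw(\R^{2d})$
\cite[Chapter 1]{Fo}. Applying the isometry to the eigenfunctions of $H$ gives
\begin{equation}\label{eq:trace}
  \Tr\rho(H)=(2\pi)^{-d}\int\ang{\rho(H)\varphi_z,\varphi_z}\,dz,
  \qquad\rho\in\Sw(\R),
\end{equation}
and the integral converges absolutely.

\section{The Reduced Propagator}\label{sec:reduced}

From now on $z=r\theta$ with $\theta\in\Sigma$, and $\ep=1/r$. Thus
$p_2(z)=r^2$. For $0<\ep\leq1$ define
\begin{equation}\label{eq:u}
  u(t,\theta,\ep)=e^{ir\phi(t,\theta)}\,W(-z)U_0(-t)U(t)\varphi_z,
  \qquad\phi(t,\theta)=\int_0^tp_1(R_s\theta)\,ds .
\end{equation}
This is a smooth function with values in $\Sw$. By \eqref{eq:transl} and
\eqref{eq:egorov} it satisfies
\begin{equation}\label{eq:evol}
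  i\pa_tu=\Opw(q)u,\quad u|_{t=0}=\varphi_0,\qquad
  q(\zeta)=p\big(R_t(r\theta+\zeta)\big)-r\,p_1(R_t\theta).
\end{equation}
We show that nothing singular happens as $\ep\to0$. In the next lemma
$\pa^\gamma$ is a derivative in the parameters $(t,\theta,\ep)$, taken in a
fixed finite atlas of $\Sigma$, and bounds are uniform in these parameters.

\begin{lemma}\label{lem:symbol}
The family $\nabla_\zeta q$ is bounded in $S(0)$, and $\pa^\gamma q$ is bounded
in $S(1+2|\gamma|)$. As $\ep\to0$, the symbol $q$ converges in $S(3)$ to
\[
  q_0(\zeta)=p_0(R_t\theta)+\nabla(p_1\circ R_t)(\theta)\cdot\zeta .
\]
\end{lemma}

\begin{proof}
All derivatives of $p$ of positive order are bounded, which gives the first
claim. For the second we consider two regions.

Suppose $\ep|\zeta|\leq1$, and put $F_t(z,\ep)=F(R_tz,\ep)$. Then
\begin{equation}\label{eq:q}
  q=\frac{F_t(\theta+\ep\zeta,\ep)-F_t(\theta,0)}{\ep}
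  =\int_0^1(\zeta\cdot\nabla_zF_t+\pa_\ep F_t)
  (\theta+\mu\ep\zeta,\mu\ep)\,d\mu .
\end{equation}
Since $|\theta|=\sqrt2$, the argument stays in a compact subset of the domain
in \eqref{eq:F}. Hence
$\pa_\zeta^\alpha\pa^\gamma q=O(\ang{\zeta}^{1+|\gamma|})$.

Suppose $\ep|\zeta|\geq1$, that is, $r\leq|\zeta|$. Then \eqref{eq:evol} gives
$q=O(\ang\zeta)$. A parameter derivative of order $j\geq1$ of
$R_t(r\theta+\zeta)$ or of $rp_1(R_t\theta)$ is $O(\ang\zeta^{j+1})$, hence
$O(\ang\zeta^{2j})$. Those of their derivatives that involve $\zeta$ are
bounded. The chain rule gives
$\pa_\zeta^\alpha\pa^\gamma q=O(\ang\zeta^{1+2|\gamma|})$.

In particular $\pa_\ep q$ is bounded in $S(3)$, so $q$ has a limit in that
space. We read off the limit from \eqref{eq:q}.
\end{proof}

\begin{proposition}\label{prop:smooth}
The function $u$ extends to an element of
$C^\infty(\R\times\Sigma\times[0,1];\Sw)$. For $T\in2\pi\Z$,
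\begin{equation}\label{eq:uT}
  u(T,\theta,0)=e^{-iT(\X p_0+\beta)(\theta)}\,
  \varphi_{TJ\nabla\X p_1(\theta)} .
\end{equation}
\end{proposition}

\begin{proof}
Restrict $t$ to a bounded interval. Differentiating \eqref{eq:evol} in
$(\theta,\ep)$ gives
\[
  \big(i\pa_t-\Opw(q)\big)\pa^\gamma u
  =\sum_{0\neq\delta\leq\gamma}\binom\gamma\delta
  \Opw(\pa^\delta q)\,\pa^{\gamma-\delta}u,
\]
with initial value $\varphi_0$ if $\gamma=0$ and $0$ otherwise. If the
derivatives of $u$ of order less than $|\gamma|$ are bounded in $\Sw$, then so
is the right side, by Lemma~\ref{lem:symbol}. The energy estimate,
Lemma~\ref{lem:energy}, then shows that $\pa^\gamma u$ is bounded in $\Sw$. By
induction this holds for all $\gamma$, and the equation bounds the derivatives
involving $t$ as well. Since all its derivatives are bounded for $0<\ep\leq1$,
the function $u$ extends smoothly to $\ep=0$.

At $\ep=0$ we have $i\pa_tu=\Opw(q_0)u$. As $q_0$ is affine, we can solve this
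explicitly. Let $y(t)=\int_0^tJ\nabla(p_1\circ R_s)(\theta)\,ds$. The group law
\eqref{eq:weyl} gives
\[
  i\pa_t\varphi_{y}
  =\big(-\Opw(J\dot y\cdot\zeta)-\tfrac12Jy\cdot\dot y\big)\varphi_{y}
  =\big(\Opw(q_0)-p_0(R_t\theta)-\tfrac12Jy\cdot\dot y\big)\varphi_{y}.
\]
Solutions are unique because their norm is conserved. Therefore
\[
  u(t,\theta,0)=e^{-iA(t)}\varphi_{y(t)},\qquad
  A(t)=\int_0^t\big(p_0(R_s\theta)+\tfrac12Jy(s)\cdot\dot y(s)\big)\,ds .
\]
Since $Jy(t)\cdot\dot y(t)=\int_0^t\{p_1\circ R_s,p_1\circ R_t\}(\theta)\,ds$,
we get $A(2\pi)=2\pi(\X p_0+\beta)(\theta)$. Moreover $\dot y$ is
$2\pi$-periodic. So $y(T)=TJ\nabla\X p_1(\theta)$, and
$\dot A(t+2\pi)-\dot A(t)=\frac12Jy(2\pi)\cdot\dot y(t)$ has integral
$\frac12Jy(2\pi)\cdot y(2\pi)=0$ over any period. Hence
$A(2\pi k)=kA(2\pi)$, and \eqref{eq:uT} follows.
\end{proof}

\section{Trace Asymptotics}

\subsection{Proof of Theorem~\ref{thm:integral}}
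Put $T=2\pi k$ and $K(t,z)=\ang{U(t)\varphi_z,\varphi_z}$. Fix a smooth
function $\psi(\ep)$ equal to $1$ for $\ep\leq1/2$ and to $0$ for
$\ep\geq3/4$. By \eqref{eq:trace},
\begin{equation}\label{eq:start}
  I_k(\lambda)=(2\pi)^{-d-1}\int\psi(1/r)
  \Big(\int e^{it\lambda}\chi(t-T)K(t,z)\,dt\Big)dz+O(\lambda^{-\infty}).
\end{equation}
Here we used that $K$ is smooth, so that a bounded set of $z$ contributes
$O(\lambda^{-\infty})$, by integration by parts in $t$. Since
$Jz\cdot R_{-t}z=-2r^2\sin t$, the identities \eqref{eq:weyl} and
\eqref{eq:egorov} give
\[
  W(-z)U_0(-t)\varphi_z=e^{itd/2+ir^2\sin t}\,\varphi_{R_{-t}z-z}.
\]
Pairing this with \eqref{eq:u}, we obtain the exact formula
\begin{equation}\label{eq:K}
  K(t,z)=e^{-ir^2\sin t-ir\phi(t,\theta)-itd/2}\,
  \ang{u(t,\theta,\ep),\varphi_{R_{-t}z-z}} .
\end{equation}

\smallskip\noindent\emph{The time integral.}
Write $t=T+\tau$ and $\tau=\ep s$. We have
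$\phi(t,\theta)=T\X p_1(\theta)+\phi(\tau,\theta)$, so \eqref{eq:K} becomes
\begin{equation}\label{eq:scaled}
  \psi(\ep)\,e^{it\lambda}\chi(\tau)K(t,z)
  =e^{iT\lambda}\,e^{-irT\X p_1(\theta)}\,e^{-is(r-\lambda/r)}\,a(s,\theta,\ep),
\end{equation}
where
\begin{gather*}
  a(s,\theta,\ep)=(-1)^{dk}\psi(\ep)\chi(\tau)\,e^{i\Theta}\,
  \ang{u(T+\tau,\theta,\ep),\varphi_Y},\\
  \Theta=s^2\,\frac{\tau-\sin\tau}{\tau^2}-s\,\frac{\phi(\tau,\theta)}{\tau}
  -\frac{\tau d}2,\qquad Y=s\,\frac{R_{-\tau}\theta-\theta}{\tau}.
\end{gather*}
The three quotients by powers of $\tau$ are smooth in $(\tau,\theta)$, with
values $0$, $p_1(\theta)$ and $-J\theta$ at $\tau=0$. Hence $\Theta$ and $Y$
are smooth in $(s,\theta,\ep)$ up to $\ep=0$, and for $\tau\in\supp\chi$ their
derivatives grow at most polynomially in $s$. Also, since $\supp\chi$ is a
compact subset of $(-2\pi,2\pi)$,
\[
  |Y|=2\sqrt2\,|s|\,\Big|\frac{\sin(\tau/2)}{\tau}\Big|\geq C^{-1}|s|,
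  \qquad\tau\in\supp\chi .
\]
By Proposition~\ref{prop:smooth}, the pairing $\ang{u,\varphi_Y}$, regarded as
a function of a free variable $Y$, lies in $\Sw(\R^{2d})$ and depends smoothly
on $(t,\theta,\ep)$. It follows that $a$ is smooth on
$\R\times\Sigma\times[0,\infty)$, and that each of its derivatives is
$O(\ang s^{-\infty})$ uniformly in $(\theta,\ep)$. The same is then true, with
$v$ in place of $s$, of
\[
  \hat a(v,\theta,\ep)=\int e^{-isv}a(s,\theta,\ep)\,ds .
\]
Insert \eqref{eq:scaled}, $dt=ds/r$ and $dz=2^dr^{2d-1}dr\,d\theta$ into
\eqref{eq:start}. Modulo $O(\lambda^{-\infty})$,
\[
  I_k(\lambda)=\frac{e^{iT\lambda}}{2\pi^{d+1}}\int_\Sigma\int_0^\infty
  r^{2d-2}e^{-irT\X p_1(\theta)}\,
  \hat a\Big(r-\frac\lambda r,\theta,\frac1r\Big)\,dr\,d\theta .
\]

\smallskip\noindent\emph{The radial integral.}
Let $h=\lambda^{-1/2}$ and substitute $v=r-\lambda/r$, which maps $(0,\infty)$
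diffeomorphically onto $\R$. With $g(\nu)=\nu/2+\sqrt{1+\nu^2/4}$ and
$g_1(\nu)=\int_0^1g'(\mu\nu)\,d\mu$, we have
\[
  r=\frac{g(hv)}h=\frac1h+v\,g_1(hv),\qquad
  \frac1r=h\,g(-hv),\qquad dr=g'(hv)\,dv .
\]
This gives \eqref{eq:integral} with
\[
  b(\theta,h)=\frac1\pi\int_\R g(hv)^{2d-2}g'(hv)\,
  e^{-iT\X p_1(\theta)\,v\,g_1(hv)}\,\hat a\big(v,\theta,hg(-hv)\big)\,dv .
\]
The functions $g'$ and $g_1$ are bounded together with all their derivatives.
So every derivative of the integrand in $(\theta,h)$ is $O(\ang v^{-\infty})$,
uniformly for $0\leq h\leq1$. Thus $b\in C^\infty(\Sigma\times[0,1])$.

\smallskip\noindent\emph{The value at $h=0$.}
Let $c=\X p_1(\theta)$. Since $g(0)=1$ and $g'(0)=g_1(0)=1/2$, Fourier
inversion gives
\[
  b(\theta,0)=\frac1{2\pi}\int e^{-iTcv/2}\,\hat a(v,\theta,0)\,dv
  =a(-Tc/2,\theta,0).
\]
At this point $\Theta=Tc\,p_1(\theta)/2$ and $Y=TcJ\theta/2$. By \eqref{eq:uT}
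and \eqref{eq:kappa},
\[
  b(\theta,0)=\chi(0)(-1)^{dk}e^{-iT(\X p_0+\kappa)(\theta)}\,
  \ang{\varphi_{TJ\nabla\X p_1(\theta)},\varphi_{TcJ\theta/2}} .
\]
As $\X p_1$ is invariant under the flow, $\nabla\X p_1(\theta)\cdot J\theta=0$.
So by \eqref{eq:weyl} the last factor is $e^{-T^2|G(\theta)|^2/4}$. This is
\eqref{eq:b0}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
The fibers of $\Sigma\to\CP^{d-1}$ have length $2\pi$, so \eqref{eq:integral}
reads
\[
  I_k(\lambda)=\Big(\frac\lambda\pi\Big)^{d-1}e^{2\pi ik\lambda}
  \int_{\CP^{d-1}}e^{-2\pi ik\,\tX p_1/h}\;\tX b(\cdot,h)\,d\mathrm{vol}
  +O(\lambda^{-\infty}).
\]
Expand $b$ in $h$ by Taylor's formula, and apply the stationary phase theorem
\cite[Section 7.7]{Ho} to the Morse function $\tX p_1$ in dimension $2d-2$.
The integral is asymptotic to
\[
  \Big(\frac hk\Big)^{d-1}\sum_{j=1}^n
  d_j^{-1/2}e^{-\pi i\sigma_j/4}\,e^{-2\pi ik\,\tX p_1(z_j)/h}
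  \sum_{l=0}^\infty b_{j,l}h^l,\qquad b_{j,0}=\tX b(z_j,0).
\]
This is the asserted expansion, and it remains to average \eqref{eq:b0} over
the orbit $z_j$. On that orbit $G=0$ and $\X p_0=\tX p_0(z_j)$. To see that
$\kappa$ is constant there, write
\[
  \beta(R_\tau\theta)=\frac1{4\pi}\iint_{\tau\leq s\leq t\leq\tau+2\pi}
  \{p_1\circ R_s,p_1\circ R_t\}(\theta)\,ds\,dt .
\]
Differentiation at $\tau=0$ produces two equal boundary terms and gives
$\{p_2,\beta\}=\{\X p_1,p_1\}$. Hence
\[
  \{p_2,\kappa\}=\{\X p_1,p_1\}-\tfrac12\X p_1\,\{p_2,p_1\}
  =JG\cdot\nabla p_1,
\]
which vanishes on the orbit. Thus
$b_{j,0}=e^{\pi idk}e^{-2\pi ik(\tX p_0(z_j)+\kappa_j)}$, and \eqref{eq:gamma}
follows.\qed

\begin{remark}
If $\chi$ vanishes near $0$, then $a$ vanishes to infinite order at $\ep=0$ and
$b$ vanishes to infinite order at $h=0$. So $I_k(\lambda)=O(\lambda^{-\infty})$
as $\lambda\to+\infty$. Rapid decay as $\lambda\to-\infty$ holds because $H$ is
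bounded below. This recovers the smoothness of $w$ outside $2\pi\Z$. It also
shows that the expansion is the same for all $\chi$ equal to $1$ near $0$.
\end{remark}

\section{Comparison of the Expansions}\label{sec:compare}

We now justify the change we have made to the statement in \cite{DZ}.

\begin{proposition}
For every $d\geq1$, Theorem~\ref{thm:main} becomes false if the factor
$e^{-2\pi ik\kappa_j}$ is deleted from \eqref{eq:gamma}.
\end{proposition}

\begin{proof}
Choose real numbers $c_1<\dots<c_d$, and let $p$ agree outside a compact set
with
\[
  p_1=\tfrac12\,p_2^{-1/2}\sum_{j=1}^dc_j(x_j^2+\xi_j^2).
\]
Then $p_0=0$ and $\X p_1=p_1$. The function $\tX p_1$ is the standard Morse
function on $\CP^{d-1}$: its critical points are the $d$ complex coordinate
axes, with critical values $c_j$.

Fix a unit vector $\eta\in\R^{2d}$ and let $H'=W(-\eta)HW(\eta)$. By
\eqref{eq:transl}, $H'=H_0+\Opw(p')$, where $p'$ is real and classical, with
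\[
  p_1'=p_1+\eta\cdot z,\qquad p_0'=\eta\cdot\nabla p_1+\tfrac12 .
\]
The functions $\eta\cdot z$ and $\eta\cdot\nabla p_1$ are odd, and $\X$
annihilates odd functions because $R_\pi=-1$. Hence $\X p_1'=\X p_1$ and
$\X p_0'=1/2$.

For $k=1$, the formula without $\kappa_j$ therefore gives nonzero coefficients
$\gamma_{1,j,0}$ for $H$, and their negatives for $H'$. But $H$ and $H'$ have
the same spectrum, hence the same $I_1(\lambda)$. It would follow that
$\sum_j\gamma_{1,j,0}\,e^{-2\pi ic_j\lambda^{1/2}}\to0$ as $\lambda\to\infty$.
This is impossible, since the $c_j$ are distinct.
\end{proof}

\begin{remark}
The corrected formula passes this test. For $H$ we have $\beta=0$ and
$\kappa_j=-c_j^2/2$. For $H'$, put $\ell=\eta\cdot z$. Then
$\{\ell\circ R_s,\ell\circ R_t\}=\sin(s-t)$, and on the $j$th critical orbit
$\{p_1,\ell\circ R_t\}=\frac12c_j\,\pa_t(\ell\circ R_t)$. On that orbit we
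therefore get $\beta'=\frac12c_j\ell-\frac12$ and
$\kappa_j'=-\frac12c_j^2-\frac12$. So $\tX p_0(z_j)+\kappa_j$ is the same for
both operators.

The term $-c_j^2/2$ is also visible in the eigenvalues $E+c\sqrt E$ of
$H_0+c\sqrt{H_0}$, where $E$ runs over the spectrum of $H_0$. Solving
$E+c\sqrt E=\lambda$ gives
$E=\lambda-c\lambda^{1/2}+c^2/2+O(\lambda^{-1/2})$, and the constant term
survives in the phase $e^{2\pi ikE}$.
\end{remark}

\appendix
\section{An Energy Estimate}

\begin{lemma}\label{lem:energy}
Consider a family of solutions $u\in C^1([-t_0,t_0];\Sw)$ of equations
\[
  i\pa_tu=\Opw(q(t))u+f(t)
\]
with real symbols $q(t)$. Suppose that $\nabla_\zeta q(t)$ is bounded in
$S(0)$, and that $u(0)$ and $f(t)$ are bounded in $\Sw$, uniformly in $t$ and
over the family. Then $u(t)$ is bounded in $\Sw$ with the same uniformity.
\end{lemma}

\begin{proof}
Let $Q=\Opw(q)$ and $L=x^\alpha D^{\alpha'}$. Then
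$(i\pa_t-Q)Lu=[L,Q]u+Lf$. Since $Q$ is symmetric, differentiating $\|Lu\|^2$
gives
\[
  \|Lu(t)\|\leq\|Lu(0)\|+t_0\sup_{|s|\leq t_0}
  \big(\|[L,Q(s)]u(s)\|+\|Lf(s)\|\big).
\]
For $L=1$ the commutator vanishes. In general we use the exact relations
$[x_j,Q]=i\Opw(\pa_{\xi_j}q)$ and $[D_j,Q]=-i\Opw(\pa_{x_j}q)$. They show that
$[L,Q]$ is a linear combination of terms $\Opw(\pa_\zeta^\delta q)L'$, where
$|\delta|\geq1$ and $L'$ is a monomial of lower degree than $L$. The operators
$\Opw(\pa_\zeta^\delta q)$ are uniformly bounded on $L^2$. By induction on the
degree, every $\|Lu(t)\|$ is uniformly bounded, and these seminorms define the
topology of $\Sw$.
\end{proof}

\end{document}
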